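\documentclass[12pt]{amsart}
\usepackage{bbm}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\lin}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}
\newcommand{\charfun}{\ensuremath{\mathbbm 1}}
\newcommand{\cc}{\mathscr C}
\newcommand{\app}{\mathcal A}
\allowdisplaybreaks

\begin{document}
\title[Rebalanced local systems]{Rebalanced local systems:\\
A basis for $n$-term approximation on arbitrary partitions}
\author{Claude}
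\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a binary filtration, a finite-dimensional subspace $S$ of $L^p$, $1<p<\infty$, and the dictionary of all restrictions of functions in $S$ to atoms. Gulgowski, Kamont and Passenbrunner asked whether best $n$-term approximation from this dictionary has the same rates as greedy approximation by the associated local orthonormal system. They found that the answer depends on the geometry of the filtration.

We prove that there is always another basis of local functions for which the answer is positive, with no assumption on the filtration or on $S$. The approximation spaces of the dictionary, of every order, are Lorentz sequence spaces in this basis, and thresholding attains their rates. The basis is almost greedy. It is orthonormal if $p=2$ and unconditional if $\dim S=1$. The same holds for approximation with free knots with respect to an arbitrary measure on the line.

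For each $p\neq2$ we also give an example with $\dim S=3$ in which no unconditional basis has the approximation spaces of the dictionary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $(\Omega,\mathscr F,\mathbb P)$ is a probability space, $|E|$ stands for $\mathbb P(E)$, functions are real-valued, $1<p<\infty$ and $p'=p/(p-1)$. We fix a subspace $S\subset L^p$ of finite dimension $k\geq1$ and a family $\mathscr A$ of sets of one of two types.
\begin{itemize}
\item[(F)] $\mathscr A$ consists of all atoms of a \emph{binary filtration} $(\mathscr F_n)$. This means that $\mathscr F_0$ is trivial and that $\mathscr F_n$ is obtained from $\mathscr F_{n-1}$ by dividing one atom in two.
\item[(I)] $\Omega=\mathbb R$, $\mathbb P$ is a Borel measure, and $\mathscr A$ consists of all intervals.
\end{itemize}
Put
\[
S(E)=\{u\charfun_E:u\in S\},\qquad \cc=\bigcup_{A\in\mathscr A}S(A),\qquad U=\overline{\lin}_{L^p}\,\cc .
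\]
For a set $\mathscr D\subset U$, let $\Sigma_n(\mathscr D)$ consist of the linear combinations of at most $n$ of its elements, and let $\sigma_n(f,\mathscr D)$ be the $L^p$-distance from $f$ to $\Sigma_n(\mathscr D)$. For $\alpha>0$ and $0<q\leq\infty$, the \emph{approximation space} $\app_q^\alpha(\mathscr D)$ is the set of all $f\in U$ for which
\[
\|f\|_{\app_q^\alpha(\mathscr D)}=\|f\|_p+\big\|\big(2^{j\alpha}\sigma_{2^j}(f,\mathscr D)\big)_{j\geq0}\big\|_{\ell^q}
\]
is finite. If $S$ consists of polynomials, then $\app_q^\alpha(\cc)$ describes adaptive piecewise polynomial approximation, on given nested partitions in case (F) and with free knots in case (I).

The dictionary $\cc$ is very redundant, and one would like to replace it by a basis, in which it is enough to keep the largest coefficients. P.~Petrushev \cite{Pet03} showed that for piecewise constant functions on dyadic partitions, the Haar system has the same approximation spaces as $\cc$. The series \cite{GKP1,GKP2,GKP3} by J.~Gulgowski, A.~Kamont and M.~Passenbrunner asks how far this extends. Its authors work in case (F) under the stability condition
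\begin{equation}\label{eq:stable}
\big|\{x\in A:|u(x)|\geq c_1\|u\|_{L^\infty(A)}\}\big|\geq c_2|A|,\qquad u\in S,\ A\in\mathscr A,
\end{equation}
with constants $c_1,c_2>0$. They consider the \emph{local orthonormal system} $\Phi$, obtained by orthogonalizing the increasing spaces of functions that belong to $S$ on each atom of $\mathscr F_n$. In \cite{GKP1} they prove that $\Phi$, normalized in $L^p$, is a greedy basis of $U$. In \cite{GKP2} they show that the equality $\app_q^\alpha(\cc)=\app_q^\alpha(\Phi)$ is governed by a Bernstein inequality, which they characterize by a geometric condition. This condition can fail even when $S$ consists of the constants. For such filtrations, \cite{GKP3} describes $\app_q^\alpha(\cc)$ by interpolation between $L^p$ and spaces of bounded ring variation, but gives no description by coefficients.

We show that a suitable basis always exists, and that neither the geometric condition nor \eqref{eq:stable} is needed. Given a normalized basis $(\psi_\mu)$ with coefficient functionals $(\psi_\mu^*)$, let $\gamma_1(f)\geq\gamma_2(f)\geq\cdots$ be the numbers $|\psi_\mu^*(f)|$ in decreasing order. Let $G_mf$ be the sum of $m$ terms of the expansion of $f$ with the largest coefficients; ties may be broken in any way.

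\begin{thm}\label{thm:main}
The space $U$ has a Schauder basis $\Psi=(\psi_\mu)$, normalized in $L^p$, with the following properties.
\begin{enumerate}
\item Every $\psi_\mu$ lies in the closure of $\Sigma_4(\cc)$.
\item For every $0<\tau<p$, the Bernstein inequality
\[
\Big(\sum_\mu|\psi_\mu^*(g)|^\tau\Big)^{1/\tau}\leq C_\tau\, n^{1/\tau-1/p}\|g\|_p,\qquad g\in\Sigma_n(\cc),\ n\geq1,
\]
holds.
\item For every finite set $\Lambda$ of indices and all signs,
\[
C^{-1}(\card\Lambda)^{1/p}\leq\Big\|\sum_{\mu\in\Lambda}\pm\psi_\mu\Big\|_p\leq C(\card\Lambda)^{1/p}.
\]
\item For all $f\in U$ and $m\geq1$, we have $\|f-G_mf\|_p\leq C\sigma_{\lfloor m/2\rfloor}(f,\Psi)$.
\end{enumerate}
Here $C$ depends only on $p$ and $k$, and $C_\tau$ only on $p$, $k$ and $\tau$. If $p=2$, then $\Psi$ is orthonormal. If $k=1$, then $\Psi$ is unconditional.
\end{thm}

Property (4) says that $\Psi$ is \emph{almost greedy}, see \cite{DKKT}. A basis is \emph{greedy} if (4) holds with $m$ in place of $\lfloor m/2\rfloor$. By the theorem of S.~Konyagin and V.~Temlyakov \cite{KT}, this is equivalent to being unconditional and democratic. So $\Psi$ is greedy if $p=2$ or $k=1$.

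\begin{thm}\label{thm:spaces}
For all $\alpha>0$ and $0<q\leq\infty$ we have $\app_q^\alpha(\cc)=\app_q^\alpha(\Psi)$. For $f\in U$, each of the two quasi-norms is equivalent to each of
\[
\|f\|_p+\big\|\big(2^{j\alpha}\|f-G_{2^j}f\|_p\big)_{j\geq0}\big\|_{\ell^q}
\qquad\text{and}\qquad
\big\|\big(2^{j(\alpha+1/p)}\gamma_{2^j}(f)\big)_{j\geq0}\big\|_{\ell^q},
\]
with constants depending only on $p,k,\alpha,q$.
\end{thm}

In particular, $f\in\app_\tau^\alpha(\cc)$ with $1/\tau=\alpha+1/p$ if and only if the coefficients of $f$ are in $\ell^\tau$. We also show that $G_mf$ realizes the $K$-functional between $L^p$ and the ring variation spaces (Corollary~\ref{cor:K}). The corresponding question for $\Phi$ was raised and partly answered in \cite{GKP3}.

In view of \cite{GKP1}, one might expect that $\Psi$ can always be chosen to be greedy. This is false, even under \eqref{eq:stable}.

\begin{thm}\label{thm:counter}
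Let $p\neq2$. There are a binary filtration and a three-dimensional space $S$ satisfying \eqref{eq:stable} with the following property. For every unconditional basis $\Psi$ of $U$, every $\alpha>0$ and every $0<q\leq\infty$, we have $\app_q^\alpha(\Psi)\neq\app_q^\alpha(\cc)$.
\end{thm}

The proof of Theorem~\ref{thm:main} rests on two constructions. The first replaces the tree of atoms by a tree that is balanced for all measures $|u|^p\dif\mathbb P$, $u\in S$, at once. For a single measure, its ingredients are familiar from computer science: cutting at medians \cite{Mehlhorn} and decomposing a tree into heavy paths \cite{ST}. The new point is a cutting rule with memory, which keeps the cuts made for one measure from spoiling the balance for the others. The second construction gives uniformly bounded nested projections onto the local spaces. Without \eqref{eq:stable}, orthoprojectors need not be uniformly bounded on $L^p$, so we build oblique projections by a stopping time argument in the spirit of M.~Christ's local $T(b)$ theorem \cite{Christ}. The use of rings goes back to A.~Cohen, R.~DeVore, P.~Petrushev and H.~Xu \cite{CDPX}. Our estimate for $G_m$ is modelled on the treatment of the Haar system in $BV$ in \cite{CDPX,Woj}.

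Section~\ref{sec:examples} contains examples. The balanced tree is constructed in Section~\ref{sec:tree} and the projections in Section~\ref{sec:proj}. Sections~\ref{sec:basis} and \ref{sec:bernstein} prove Theorem~\ref{thm:main}. Section~\ref{sec:spaces} treats approximation and variation spaces, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\section{Examples}\label{sec:examples}
In case (F) our proofs use only the tree formed by the atoms, so atoms of measure zero and finite filtrations are admitted. Filtrations in which an atom is divided into at most $\nu$ parts are covered as well. Indeed, after a binary refinement every new atom is a union of at most $\nu$ old ones.

\begin{example}
Let $S$ consist of the constants on $[0,1)$, and split off the intervals $[(n-1)/N,n/N)$ one after another, with $N$ even. In the system $\Phi$, normalized in $L^p$, the characteristic function of the atom $[1/2,1)$ has $N/2$ coefficients of order $N^{-1/p}$. So the Bernstein inequality does not hold uniformly in $N$. The remedy is to regroup the $N$ intervals into a nearly dyadic tree.

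For an arbitrary binary filtration and $S=\lin\{\charfun_\Omega\}$, our basis is a general Haar system in the sense of \cite{GS}. Up to normalization it does not depend on $p$. Thus Petrushev's theorem holds for every binary filtration, once the Haar system is rebalanced.
\end{example}

\begin{example}
Let $S$ be a space of polynomials on a convex body in $\mathbb R^d$ with normalized Lebesgue measure, and let all atoms be convex. This is the principal example of \cite{GKP1}. Theorem~\ref{thm:spaces} applies to every such sequence of partitions, whatever the shapes and relative sizes of the atoms.
\end{example}

\begin{example}
Let $\mathbb P$ be any Borel probability measure on $[0,1)^d$. Take the dyadic cubes as atoms, and let $S$ be the polynomials of degree at most $r$. Then $U=L^p(\mathbb P)$, and \eqref{eq:stable} fails in general. Here $\Phi$ is the weighted Alpert system of \cite{RSW}, for which $L^p$-estimates were obtained in \cite{SW} when $\mathbb P$ is doubling. Theorem~\ref{thm:main} gives an almost greedy basis of piecewise polynomials in $L^p(\mathbb P)$ for every $\mathbb P$.
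\end{example}

\begin{example}
In case (I), let $S$ be the polynomials of degree at most $r$, and assume that they belong to $L^p(\mathbb P)$. Then $\app_q^\alpha(\cc)$ are the spaces of piecewise polynomial approximation with free knots. For Lebesgue measure on an interval and $\alpha<r+1$, they are described by Besov spaces \cite{Pet88} and hence by wavelet coefficients \cite{DJP}. Theorem~\ref{thm:spaces} gives a description by coefficients for every measure and every $\alpha$.
\end{example}

\section{Rebalancing the filtration}\label{sec:tree}
We write $\|f\|_{r,E}=\|f\charfun_E\|_r$ and $\langle h,f\rangle=\int hf\dif\mathbb P$. The notation $X\lesssim Y$ means $X\leq CY$, where $C$ depends only on $p$, $k$ and those of $\tau,\alpha,q$ that occur in the statement.

Fix a basis $\phi_1,\ldots,\phi_k$ of $S$. All functions in $U$ vanish on $\bigcap_j\{\phi_j=0\}$. Restricting $\mathbb P$ to the complement and renormalizing, we may assume that this set is null. Then $S(E)=\{0\}$ if and only if $|E|=0$. Identities between sets are understood up to null sets.

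A \emph{binary tree} $\mathscr T$ is a rooted tree of sets of positive measure, called \emph{nodes}, with root $\Omega$, in which every node $T$ is either a leaf or the disjoint union of two children $T',T''$. For nodes $Q\subset T$, let $d(T,Q)$ be the number of generations between them. A \emph{ring} of $\mathscr T$ is a set $X\setminus Y$, where $X$ is a node and $Y\subset X$ is a node or empty. Rings of $\mathscr A$ are defined in the same way in case (F). In case (I) they are the intervals.

\begin{defin}
A set $R$ is \emph{lacunary} in a tree if it is a disjoint union of at most countably many nodes $Q_i$ such that, for every $\tau>0$,
\begin{equation}\label{eq:lac}
\sum_i\|u\|_{p,Q_i}^\tau\lesssim\|u\|_{p,R}^\tau,\qquad u\in S.
\end{equation}
\end{defin}

Inequality \eqref{eq:lac} is a relative of the geometric condition in \cite[Theorem~1.1]{GKP2}. We show that it can be achieved by changing the tree.

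\begin{thm}\label{thm:tree}
There are a binary tree $\mathscr T$ and constants $\kappa\geq1$, $\theta\in(0,1)$, depending only on $p$ and $k$, such that
\begin{itemize}
\item[(T1)] $S(T)$ is contained in the closure of $\Sigma_2(\cc)$ for every node $T$;
\item[(T2)] $\|u\|_{p,Q}\leq\kappa\theta^{d(T,Q)}\|u\|_{p,T}$ for all $u\in S$ and all nodes $Q\subset T$;
\item[(T3)] every ring of $\mathscr A$ is lacunary in $\mathscr T$.
\end{itemize}
\end{thm}

\subsection{Local errors}
We first reduce the family of measures $|u|^p\dif\mathbb P$ to $k$ set functions. Let $S^0=\{0\}$, $S^j=\lin\{\phi_1,\ldots,\phi_j\}$ and
\[
\omega_j(E)=\inf_{v\in S^{j-1}}\|\phi_j-v\|_{p,E}^p,\qquad j=1,\ldots,k.
\]

\begin{lem}\label{lem:omega}
\begin{enumerate}
\item Each $\omega_j$ is monotone, superadditive on disjoint sets, and continuous along monotone sequences of sets.
\item Let $E'\subset E$ and $\omega_j(E')\leq2^{-t}\omega_j(E)$ with $t\geq0$. Then for every $u\in S^j$ there is $v\in S^{j-1}$ with
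\[
\|u-v\|_{p,E'}\leq2^{-t/p}\|u\|_{p,E},\qquad\|v\|_{p,E'}\leq2\|u\|_{p,E}.
\]
\item If $E_0\supset\cdots\supset E_n$ and $\omega_j(E_i)\leq\omega_j(E_{i-1})/2$ for all $i,j$, then
\[
\|u\|_{p,E_n}\leq2^k2^{-\lfloor n/k\rfloor/p}\|u\|_{p,E_0},\qquad u\in S.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Monotonicity and superadditivity in (1) are clear. Continuity along decreasing sequences follows by interchanging two infima. If $E_n\uparrow E$, then $\|u\|_{p,E_n}\to1$ uniformly on the unit sphere of the finite-dimensional space $S(E)$, by Dini's theorem. Hence $\omega_j(E_n)\to\omega_j(E)$.

For (2), let $b$ be the coefficient of $\phi_j$ in $u$. The distance from $u$ to $S^{j-1}$ in $L^p(E')$ is attained, and it equals
\[
|b|\omega_j(E')^{1/p}\leq2^{-t/p}|b|\omega_j(E)^{1/p}\leq2^{-t/p}\|u\|_{p,E}.
\]
The second inequality follows from the first.

For (3), put $t=\lfloor n/k\rfloor$ and $u_k=u$. Apply (2) with $j=k,k-1,\ldots,1$ to the pairs $E_{(k-j+1)t}\subset E_{(k-j)t}$. This gives $u_{j-1}\in S^{j-1}$ with $\|u_j-u_{j-1}\|_{p,E_n}\leq2^{-t/p}2^{k-j}\|u\|_{p,E_0}$. Since $u_0=0$, it remains to sum over $j$.
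\end{proof}

\subsection{A tree of intervals}\label{sec:line}
Let $A\in\mathscr F$ and let $\xi:A\to(0,1)$ be measurable. In this subsection we identify an interval $I\subset(0,1)$ with $\xi^{-1}(I)$ when we write $|I|$, $\omega_j(I)$ or $\|u\|_{p,I}$. For $I=(l,r)$ and $m\geq0$, put
\[
x_j(I,m)=\sup\{y\in[l,r]:\omega_j((l,y))\leq m\}.
\]
By Lemma~\ref{lem:omega}(1), the point $x=x_j(I,m)$ satisfies
\begin{equation}\label{eq:quantile}
\omega_j((l,x))\leq m,\qquad\text{and}\qquad\omega_j((l,x])\geq m\quad\text{if }x<r.
\end{equation}

We construct a tree whose vertices are open intervals and points. The points are leaves. Each open vertex $I=(l,r)$ carries \emph{anchors} $a_j(I)\leq l$ and $b_j(I)\geq r$ for $j=1,\ldots,k$. The root is $(0,1)$, with $a_j=0$ and $b_j=1$. We cut $I$ at its midpoint and, for each $j$, at those of the following three points that lie in $I$:
\begin{itemize}
\item the median $x_j(I,\omega_j(I)/2)$;
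\item the point $x_j^-=x_j\big(I,\omega_j((a_j(I),l])\big)$;
\item the point $x_j^+$ defined in the mirror-symmetric way, starting from $r$ and using the level $\omega_j([r,b_j(I)))$.
\end{itemize}
The children of $I$ are the cut points and the open intervals into which they divide $I$. Their number is at most $K=6k+3$. An open child $I'=(l',r')$ lies on one side of each median. So \eqref{eq:quantile} and superadditivity give
\begin{equation}\label{eq:half}
\omega_j(I')\leq\omega_j(I)/2,\qquad j=1,\ldots,k.
\end{equation}
It also lies on one side of $x_j^-$, and this determines its left anchor. By \eqref{eq:quantile}:
\begin{itemize}
\item[(a)] If $l'\geq x_j^-$, then $\omega_j((l,l'])\geq\omega_j((a_j(I),l])$. We put $a_j(I')=a_j(I)$.
\item[(b)] If $r'\leq x_j^-$, then $\omega_j(I')\leq\omega_j((a_j(I),l])$. We put $a_j(I')=l'$.
\end{itemize}
The right anchors of $I'$ are defined symmetrically. Thus either the part just lost on the left outweighs all that was lost since the anchor was set, or the remaining interval is already small.

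\begin{lem}\label{lem:chain}
Let $I_n=(l_n,r_n)$, $0\leq n\leq N$, be open vertices, each a child of the preceding one, and let $L_n=(l_{n-1},l_n]$. Then for all $\tau>0$ and $u\in S$,
\[
\sum_{n=1}^N\|u\|_{p,L_n}^\tau\lesssim\|u\|_{p,(l_0,l_N]}^\tau .
\]
The symmetric statement holds for the right endpoints.
\end{lem}
\begin{proof}
A \emph{run} is a set $J$ of consecutive indices in $\{1,\ldots,N\}$, and we write $L_J=\bigcup_{n\in J}L_n$. Fix an integer $t\geq1$.

\textsc{Step 1.} We claim that for every $j$, one can delete at most $5t$ indices from a run $J$ so that the rest consists of at most three runs $J'$, each with
\begin{equation}\label{eq:smallrun}
\omega_j(L_{J'})\leq2^{-t}\omega_j(L_J).
\end{equation}
Call $n$ a \emph{reset} if alternative (b) holds for $j$ in the passage from $I_{n-1}$ to $I_n$. Suppose that $\{c+1,\ldots,e\}\subset J$ contains no reset. For $c<n\leq e$ we have $a_j(I_{n-1})=a_j(I_c)\leq l_c$. Hence (a) gives $\omega_j(L_n)\geq\omega_j((l_c,l_{n-1}])$, and by superadditivity
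\[
\omega_j((l_c,l_n])\geq2\omega_j((l_c,l_{n-1}]).
\]
So deleting the last $t$ indices of $\{c+1,\ldots,e\}$ leaves a run, possibly empty, that satisfies \eqref{eq:smallrun}.

Apply this to the part of $J$ before its first reset $n_1$ and to the part between $n_1$ and its second reset $n_2$, and delete $n_1$. If there are fewer than two resets, these parts reach the end of $J$ and we are done. Otherwise $a_j(I_{n_2-1})=l_{n_1}$, so (b) gives
\[
\omega_j(I_{n_2})\leq\omega_j((l_{n_1},l_{n_2-1}])\leq\omega_j(L_J).
\]
Delete $n_2,\ldots,n_2+t$. All later sets $L_n$ lie in $I_{n_2+t}$, so by \eqref{eq:half} the remaining run satisfies \eqref{eq:smallrun}. We have deleted at most $3t+2\leq5t$ indices.

\textsc{Step 2.} Let $C_0=0$ and $C_j=3C_{j-1}+5$. We claim that for every $u\in S^j$ and every run $J$, all but at most $C_jt$ indices $n\in J$ satisfy
\[
\|u\|_{p,L_n}\leq C_j2^{-t/p}\|u\|_{p,L_J}.
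\]
This is trivial for $j=0$. For $j\geq1$, take the runs $J'$ from Step~1. For each of them, choose $v\in S^{j-1}$ by Lemma~\ref{lem:omega}(2) and apply the induction hypothesis to $v$ and $J'$. Apart from at most $5t+3C_{j-1}t$ indices, we obtain
\[
\|u\|_{p,L_n}\leq\|u-v\|_{p,L_{J'}}+\|v\|_{p,L_n}\leq(1+2C_{j-1})2^{-t/p}\|u\|_{p,L_J}.
\]

Now take $j=k$ and $J=\{1,\ldots,N\}$. Since $t$ is arbitrary, the decreasing rearrangement of the numbers $\|u\|_{p,L_n}$ is dominated by $\|u\|_{p,L_J}$ times a fixed geometric sequence. The lemma follows.
\end{proof}

\begin{lem}\label{lem:interval}
Every point of positive measure is a vertex, and every interval $I\subset(0,1)$ is lacunary in the tree just constructed.
\end{lem}
\begin{proof}
By \eqref{eq:half} and Lemma~\ref{lem:omega}(3), the intersection of an infinite path of open vertices has measure zero. This proves the first assertion, and also the second one if $I$ is a point.

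Otherwise there is a smallest vertex containing $I$. Say that a vertex is \emph{crossed} if it meets both $I$ and its complement. Apart from at most $K$ children contained in $I$, the smallest vertex has at most two crossed children. The interval $I$ meets each of these in an initial or a final segment. By symmetry it is enough to treat a child $I_0$ that is met in an initial segment.

The vertex $I_0$ has at most one crossed child $I_1$, which is open and again met in an initial segment. Continue in this way. The children of $I_{n-1}$ contained in $I$ are those that make up $L_n$, and there are at most $K$ of them. If the sequence ends with $I_N$, then $I\cap I_N$ is a union of at most $K$ children of $I_N$. If it does not end, then $\bigcap_nI_n$ has measure zero. In either case $I\cap I_0$ is decomposed into vertices, and Lemma~\ref{lem:chain} gives \eqref{eq:lac}.
\end{proof}

\subsection{From intervals to atoms}
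\begin{lem}\label{lem:newring}
If a binary tree satisfies {\rm(T2)}, then each of its rings is lacunary, with a finite decomposition.
\end{lem}
\begin{proof}
A ring that is not a node has the form $R=T_0\setminus T_n$, where $T_0\supset\cdots\supset T_n$ are successive nodes. It is the union of the nodes $Q_i=T_{i-1}\setminus T_i$. Fix $n_0$ with $\kappa\theta^{n_0}\leq1/2$. If $n\leq n_0$, then \eqref{eq:lac} holds with the constant $n_0$. Otherwise $\|u\|_{p,T_n}\leq\|u\|_{p,T_0}/2$. Hence $\|u\|_{p,T_0}\leq2\|u\|_{p,R}$ and $\|u\|_{p,Q_i}\leq2\kappa\theta^i\|u\|_{p,R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We first build a tree $\mathscr T_0$ in which every vertex has at most $K$ children. In case (I), take the preimages of the vertices from Section~\ref{sec:line} under an increasing homeomorphism $\xi:\mathbb R\to(0,1)$.

In case (F), call $\Omega$ a \emph{top} of order $0$. Given a top $A$ of order $s$, choose $j\in\{1,\ldots,k\}$ with $j\equiv s\pmod k$, and put $X_0=A$. As long as the atom $X_{i-1}$ is divided, let $X_i$ be a child of it with maximal $\omega_j$, and let $B_i$ be the other child. The atoms $B_i$ are declared tops of order $s+1$. By superadditivity,
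\begin{equation}\label{eq:light}
\omega_j(B_i)\leq\omega_j(A)/2 .
\end{equation}
Every atom belongs to the chain $(X_i)$ of exactly one top. Define $\xi_A:A\to(0,1)$ to be $i/(2i+2)$ on $B_i$ and $1/2$ on $X_\infty=\bigcap_iX_i$. The preimage of an interval is of the form $X_a$ or $X_a\setminus X_b$, where the index $\infty$ is allowed. Since $u\charfun_{X_i}\to u\charfun_{X_\infty}$ in $L^p$, all these preimages have the property in (T1).

Start with the tree of Section~\ref{sec:line} for $\xi_\Omega$. At each point vertex whose preimage is a top $B_i$, attach the tree for $\xi_{B_i}$, and repeat. This gives $\mathscr T_0$. By Lemma~\ref{lem:interval} and induction on the order, every top of positive measure is a vertex.

In both cases, any $k+2$ consecutive steps in $\mathscr T_0$ reduce every $\omega_j$ by a factor of at least $2$. This follows from \eqref{eq:half} if one of the steps leads to an open interval. If none does, the first $k+1$ steps lead to tops of consecutive orders, and \eqref{eq:light} applies once for each $j$. By Lemma~\ref{lem:omega}(3), the tree $\mathscr T_0$ satisfies (T2).

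Next we make the tree binary. If a vertex has the children $Q_1,\ldots,Q_r$, ordered from left to right, insert the unions $Q_i\cup\cdots\cup Q_r$ as intermediate vertices. They are again preimages of intervals. This multiplies distances by at most $K$, so (T2) persists with other constants. Finally, delete all null vertices and identify a vertex with its child if only one child is left. This does not increase distances, and by (T2) only finitely many vertices are identified with a given one. The result is a binary tree $\mathscr T$ satisfying (T1) and (T2). Every vertex of $\mathscr T_0$ of positive measure is a node of $\mathscr T$.

In case (I), property (T3) is Lemma~\ref{lem:interval}. In case (F), let $R=X\setminus Y$ have positive measure. We may assume that $Y$ is empty or has positive measure. Let $X$ belong to the chain of the top $A$. If $Y$ is empty or belongs to the same chain, then $R$ is the preimage of an interval under $\xi_A$, and Lemma~\ref{lem:interval} applies. Otherwise $Y\subset B_i\subset X$ for some $i$, and $Y$ belongs to the chain of a top $A^*\subset B_i$. Then
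\[
R=(X\setminus B_i)\cup(B_i\setminus A^*)\cup(A^*\setminus Y).
\]
The first set is the preimage of two intervals under $\xi_A$, the second is a ring of $\mathscr T$, and the third is the preimage of an interval under $\xi_{A^*}$. Lemmas~\ref{lem:interval} and \ref{lem:newring} give (T3).
\end{proof}

From now on $\mathscr T$ denotes this tree. We shall use (T3) in the following form.

\begin{cor}\label{cor:decomp}
Let $0<\tau<p$ and $g\in\Sigma_n(\cc)$. There is a partition $\mathscr Q$ of $\Omega$ into nodes such that $g\charfun_Q\in S(Q)$ for all $Q\in\mathscr Q$ and
\[
\sum_{Q\in\mathscr Q}\|g\|_{p,Q}^\tau\lesssim n^{1-\tau/p}\|g\|_p^\tau .
\]
If instead $g$ is a sum of $n$ functions from $\bigcup_{T\in\mathscr T}S(T)$, the same holds with a finite partition.
\end{cor}
\begin{proof}
Write $g=\sum_{i\leq n}u_i\charfun_{A_i}$. As in \cite{CDPX}, there is a partition of $\Omega$ into at most $4n$ rings on each of which all $\charfun_{A_i}$ are constant. This is obvious for intervals. In a tree, call a node \emph{branching} if both of its children contain some $A_i$. There are at most $n-1$ such nodes. Let $\mathscr B$ consist of $\Omega$, the $A_i$, the branching nodes and their children. The smallest common ancestor of two disjoint members of $\mathscr B$ is branching. Hence a non-branching $X\in\mathscr B$ has at most one maximal proper subset $Y\in\mathscr B$. The rings $X\setminus Y$, with $Y=\emptyset$ if there is none, form the required partition.

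On each of these rings $R$, the function $g$ agrees with an element of $S$. Decompose $R$ by (T3) or by Lemma~\ref{lem:newring}. It remains to note that $\sum_R\|g\|_{p,R}^\tau\leq(4n)^{1-\tau/p}\|g\|_p^\tau$ by H\"older's inequality.
\end{proof}

\section{Nested projections in $L^p$}\label{sec:proj}
Put $\vartheta=\max(\theta,\theta^{p-1})<1$.

\begin{thm}\label{thm:proj}
There are projections $P_T$ of $L^p$ onto $S(T)$, $T\in\mathscr T$, with $P_Tf=P_T(f\charfun_T)$, such that for all nodes $Q\subset T$ and all $f\in L^p$,
\begin{itemize}
\item[(P1)] $P_T(f\charfun_Q)=P_TP_Qf$;
\item[(P2)] $\|P_T(f\charfun_Q)\|_p\lesssim\vartheta^{d(T,Q)}\|f\|_{p,Q}$.
\end{itemize}
\end{thm}

Property (P1) says that $P_Tf=0$ whenever $f$ is supported in $Q$ and $P_Qf=0$. It is therefore enough to verify it when $Q$ is a child of $T$.

\begin{proof}
We construct such projections onto $S^j(T)$ by induction on $j$, the case $j=0$ being trivial. Let $\Pi_T$ be the projections onto $S^{j-1}(T)$, with constant $M$ in (P2), and let $N_Tf=f\charfun_T-\Pi_Tf$. Define
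\[
e_T=\frac{N_T\phi_j}{\|N_T\phi_j\|_p},\qquad h_T=|e_T|^{p-1}\sgn e_T,
\]
with $e_T=0$ if $N_T\phi_j=0$. Then $S^j(T)$ is spanned by $S^{j-1}(T)$ and $e_T$, and $\Pi_Te_T=0$. If $e_T=0$, then $e_Q=0$ for all $Q\subset T$. Applying (T2) to $e_A\in S(A)$, we get
\begin{equation}\label{eq:hdecay}
\|h_A\|_{p',Q}\leq\kappa^{p-1}\vartheta^{d(T,Q)}\|h_A\|_{p',T},\qquad Q\subset T\subset A.
\end{equation}
Put $\varepsilon=\big(2\kappa^{p-1}(1+M)\big)^{-1}$.

\textsc{Step 1: Stopping time.} The root is called \emph{principal}. If $A$ is principal and $e_A\neq0$, its \emph{successors} are the maximal nodes $B\subset A$ with
\begin{equation}\label{eq:stop}
|\langle h_A,e_B\rangle|\leq\varepsilon\|h_A\|_{p',B}.
\end{equation}
They are declared principal as well. The node $A$ itself does not satisfy \eqref{eq:stop}. Let $\mathscr K(A)$ be the set of nodes in $A$ that are not contained in a successor. Every node $T$ with $e_T\neq0$ lies in exactly one $\mathscr K(A)$, and nodes with $e_T=0$ lie in none. A principal node with $e_A=0$ has no successors.

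\textsc{Step 2: Functionals for principal nodes.} Consider the Banach space of families $\lambda=(\lambda_A)$ of functionals $\lambda_A\in L^{p'}(A)$, indexed by the principal nodes, with the norm
\[
\|\lambda\|=\sup_A\sup_{Q\subset A}\vartheta^{-d(A,Q)}\|\lambda_A\|_{p',Q}.
\]
Define an affine map $\lambda\mapsto F^0+F^1\lambda$ by
\[
F_A^0(f)=\Big\langle h_A,f-\sum_BN_Bf\Big\rangle,\qquad
(F^1\lambda)_A(f)=\sum_B\langle h_A,e_B\rangle\,\lambda_B(N_Bf),
\]
where $B$ runs over the successors of $A$. We claim that for $T\in\mathscr K(A)$ and $Q\subset T$,
\begin{equation}\label{eq:F}
\begin{aligned}
\|F_A^0\|_{p',Q}&\leq(2\varepsilon)^{-1}\vartheta^{d(T,Q)}\|h_A\|_{p',T},\\
\|(F^1\lambda)_A\|_{p',Q}&\leq\tfrac12\|\lambda\|\,\vartheta^{d(T,Q)}\|h_A\|_{p',T}.
\end{aligned}
\end{equation}
Let $f$ be supported in $Q$, with $\|f\|_p=1$. If $Q\in\mathscr K(A)$, only successors contained in $Q$ contribute. They are disjoint, so \eqref{eq:stop} and H\"older's inequality give
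\[
|F_A^0(f)|\leq(1+M)\|h_A\|_{p',Q},\qquad|(F^1\lambda)_A(f)|\leq\varepsilon(1+M)\|\lambda\|\,\|h_A\|_{p',Q}.
\]
Otherwise $Q\subset B\subset T$ for a single successor $B$. In this case $F_A^0(f)=\langle h_A,\Pi_Bf\rangle$ and $\lambda_B(N_Bf)=\lambda_B(f)-\lambda_B(\Pi_Bf)$. So (P2) for $\Pi_B$ gives the same two estimates, with $\vartheta^{d(B,Q)}\|h_A\|_{p',B}$ in place of $\|h_A\|_{p',Q}$. In both cases \eqref{eq:F} follows from \eqref{eq:hdecay}.

Taking $T=A$ in \eqref{eq:F}, we see that the map is a contraction. Its fixed point $\lambda$ satisfies $\|\lambda\|\leq1/\varepsilon$, and hence
\begin{equation}\label{eq:lambda}
\|\lambda_A\|_{p',Q}\leq\varepsilon^{-1}\vartheta^{d(T,Q)}\|h_A\|_{p',T},\qquad T\in\mathscr K(A),\ Q\subset T.
\end{equation}

Now let $\lambda$ be any family such that $\lambda_A(e_A)=1$ whenever $e_A\neq0$. For principal $B$, the operator $P_Bf=\Pi_Bf+\lambda_B(N_Bf)e_B$ is then a projection onto $S^j(B)$, and
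\begin{equation}\label{eq:meaning}
(F^0+F^1\lambda)_A(f)=\Big\langle h_A,\,f\charfun_{A\setminus\bigcup B}+\sum_BP_Bf\Big\rangle .
\end{equation}
For $f\in S^j(T)$ with $T\in\mathscr K(A)$, the right side equals $\langle h_A,f\rangle$. In particular it equals $1$ for $f=e_A$. So the closed set of such families is invariant under our map. It contains $(h_A)$, and therefore it contains the fixed point. For the fixed point we conclude that
\begin{equation}\label{eq:pairing}
\lambda_A(e_T)=\langle h_A,e_T\rangle,\qquad T\in\mathscr K(A).
\end{equation}

\textsc{Step 3: The projections.} Put $P_T=\Pi_T$ if $e_T=0$, and
\[
P_Tf=\Pi_Tf+\frac{\lambda_A(N_Tf)}{\langle h_A,e_T\rangle}\,e_T,\qquad T\in\mathscr K(A).
\]
For principal nodes this agrees with the definition above. By \eqref{eq:pairing}, $P_T$ is a projection onto $S^j(T)$. If $T\in\mathscr K(A)$ and $f$ is supported in $Q\subset T$, then \eqref{eq:lambda} gives
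\[
|\lambda_A(N_Tf)|\leq|\lambda_A(f)|+|\lambda_A(\Pi_Tf)|\leq\varepsilon^{-1}(1+M)\vartheta^{d(T,Q)}\|h_A\|_{p',T}\|f\|_p .
\]
Since $T$ violates \eqref{eq:stop}, property (P2) follows with the constant $M+\varepsilon^{-2}(1+M)$.

For (P1), let $Q$ be a child of $T$, and let $f$ be supported in $Q$ with $P_Qf=0$. Then $\Pi_Qf=\Pi_QP_Qf=0$. Hence $\Pi_Tf=0$ and $N_Qf=N_Tf=f$. If $e_T=0$, we are done. If $T\in\mathscr K(A)$, we must show that $\lambda_A(f)=0$. For $Q\in\mathscr K(A)$ this follows from the formula for $P_Qf$. Otherwise $Q$ is a successor of $A$, and \eqref{eq:meaning} gives $\lambda_A(f)=\langle h_A,P_Qf\rangle=0$.
\end{proof}

\begin{rem}\label{rem:special}
If $p=2$, we take the orthoprojectors as $P_T$. For them (P1) is clear, and (P2) is the dual form of (T2). If $k=1$, there are no successors, and
\[
P_Tf=\phi_1\charfun_T\,\frac{\int_T(f/\phi_1)|\phi_1|^p\dif\mathbb P}{\int_T|\phi_1|^p\dif\mathbb P}.
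\]
\end{rem}

\section{The basis $\Psi$ and its democracy}\label{sec:basis}
For a node $T$ that is not a leaf, put
\[
\Delta_T=P_{T'}+P_{T''}-P_T,\qquad W_T=\{w\in S(T')\oplus S(T''):P_Tw=0\}.
\]
By (P1), $\Delta_T$ is a projection onto $W_T$, and $\dim W_T\leq k$. Put also $\Delta_*=P_\Omega$ and $W_*=S$. Each of these projections annihilates the ranges of the others. This follows from two facts: if $T\subset Q$, then $\Delta_T$ vanishes on $S(Q)$, and $P_Q$ vanishes on $W_T$ by (P1).

In each of the spaces $W_*,W_T$, choose an Auerbach basis, that is, a basis of unit vectors whose coordinate functionals have norm one. If $p=2$, choose an orthonormal basis. Let $\Psi=(\psi_\mu)$ be the union of these bases. Let $\psi_\mu^*\in L^{p'}$ be the corresponding coordinate functional composed with $\Delta_*$ or $\Delta_T$. The system $(\psi_\mu,\psi_\mu^*)$ is biorthogonal. We write $T_\mu=T$ if $\psi_\mu\in W_T$, and $T_\mu=\Omega$ if $\psi_\mu\in W_*$. Each node occurs at most $2k$ times in this way. Both $\psi_\mu$ and $\psi_\mu^*$ are supported in $T_\mu$, and by (T2) and (P2),
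\begin{equation}\label{eq:decay}
\|\psi_\mu\|_{p,Q}+\|\psi_\mu^*\|_{p',Q}\lesssim\vartheta^{d(T_\mu,Q)},\qquad Q\subset T_\mu .
\end{equation}

Let $\mathscr Q$ be a finite partition of $\Omega$ into nodes. Let $\Gamma(\mathscr Q)$ consist of the indices of $W_*$ and of those $\mu$ for which $T_\mu$ strictly contains a member of $\mathscr Q$. Telescoping gives
\begin{equation}\label{eq:partial}
P_{\mathscr Q}f:=\sum_{Q\in\mathscr Q}P_Qf=\sum_{\mu\in\Gamma(\mathscr Q)}\psi_\mu^*(f)\psi_\mu,
\qquad\|P_{\mathscr Q}f\|_p\lesssim\|f\|_p .
\end{equation}
Enumerate $\Psi$ by starting with $W_*$ and then listing the spaces $W_T$ generation by generation. Every partial sum differs from some $P_{\mathscr Q}f$ by at most $k$ terms. So $\Psi$ is a Schauder basis of its closed span. By \eqref{eq:partial} this span contains every $S(Q)$, and so it contains $\cc$ by (T3). By (T1) it equals $U$, and Theorem~\ref{thm:main}(1) holds.

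If $p=2$, then $\Psi$ is orthonormal; it is a local orthonormal system for the new tree. If $k=1$, the map $f\mapsto f/\phi_1$ is an isometry onto $L^p(|\phi_1|^p\dif\mathbb P)$. By Remark~\ref{rem:special} it turns $\Psi$ into a martingale difference sequence, which is unconditional by Burkholder's inequality \cite{Pisier}.

\begin{lem}\label{lem:upper}
Let $1<r<\infty$ and let $\mathscr L$ be a finite set of nodes. For $T\in\mathscr L$, let $f_T$ be supported in $T$, with $\|f_T\|_{r,Q}\leq\vartheta^{d(T,Q)}$ for all nodes $Q\subset T$. Then
\[
\Big\|\sum_{T\in\mathscr L}f_T\Big\|_r\leq(1-\vartheta)^{-1}(\card\mathscr L)^{1/r}.
\]
\end{lem}
\begin{proof}
Let $E_{T,n}$ be the set of points of $T$ that lie in exactly $n$ members of $\mathscr L$ strictly contained in $T$. For fixed $n\geq0$ these sets are disjoint. The set $E_{T,n}$ is covered by those $Q\in\mathscr L$ whose $n$-th ancestor within $\mathscr L$ is $T$, and such $Q$ satisfy $d(T,Q)\geq n$. Each $Q$ has at most one $n$-th ancestor. Hence
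\[
\Big\|\sum_Tf_T\charfun_{E_{T,n}}\Big\|_r^r=\sum_T\|f_T\|_{r,E_{T,n}}^r\leq\vartheta^{nr}\card\mathscr L .
\]
Take $r$-th roots and sum over $n$.
\end{proof}

By \eqref{eq:decay} and Lemma~\ref{lem:upper}, whenever $|b_\mu|\leq1$ we have
\begin{equation}\label{eq:upper}
\Big\|\sum_{\mu\in\Lambda}b_\mu\psi_\mu\Big\|_p\lesssim(\card\Lambda)^{1/p},\qquad
\Big\|\sum_{\mu\in\Lambda}b_\mu\psi_\mu^*\Big\|_{p'}\lesssim(\card\Lambda)^{1/p'}.
\end{equation}
Apply the second inequality to the signs of the $m$ largest coefficients of $f$. This gives $m\gamma_m(f)\lesssim m^{1/p'}\|f\|_p$, that is,
\begin{equation}\label{eq:weak}
\gamma_m(f)\lesssim m^{-1/p}\|f\|_p .
\end{equation}
Inequalities \eqref{eq:upper} and \eqref{eq:weak} prove Theorem~\ref{thm:main}(3).

\section{The Bernstein inequality and greedy approximation}\label{sec:bernstein}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
First let $\tau\leq1$. If $Q$ is a node and $w\in S(Q)$, then $\psi_\mu^*(w)=0$ unless $T_\mu\supset Q$. So \eqref{eq:decay} gives
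\[
\sum_\mu|\psi_\mu^*(w)|^\tau\lesssim\sum_{d\geq0}\vartheta^{\tau d}\|w\|_p^\tau\lesssim\|w\|_p^\tau .
\]
For $g\in\Sigma_n(\cc)$, take the partition $\mathscr Q$ from Corollary~\ref{cor:decomp}. Then
\[
\sum_\mu|\psi_\mu^*(g)|^\tau\leq\sum_{Q\in\mathscr Q}\sum_\mu|\psi_\mu^*(g\charfun_Q)|^\tau
\lesssim\sum_{Q\in\mathscr Q}\|g\|_{p,Q}^\tau\lesssim n^{1-\tau/p}\|g\|_p^\tau .
\]
Now let $1<\tau<p$. The case $\tau=1$ gives $\gamma_m(g)\lesssim n^{1-1/p}m^{-1}\|g\|_p$. Use this for $m>n$, use \eqref{eq:weak} for $m\leq n$, and sum the $\tau$-th powers.
\end{proof}

Although $\Psi$ need not be unconditional, its greedy sums are bounded.

\begin{prop}\label{prop:quasi}
For all $f\in U$ and $m\geq1$, we have $\|G_mf\|_p\lesssim\|f\|_p$.
\end{prop}
\begin{proof}
Let $g=G_mf=\sum_{\mu\in\Lambda}\psi_\mu^*(f)\psi_\mu$ and $h=|g|^{p-1}\sgn g$. The function $g$ is a sum of at most $2m$ functions from $\bigcup_TS(T)$. Corollary~\ref{cor:decomp} with $\tau=p-1$ gives a finite partition $\mathscr Q$ with $P_{\mathscr Q}g=g$ and
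\[
\sum_{Q\in\mathscr Q}\|h\|_{p',Q}=\sum_{Q\in\mathscr Q}\|g\|_{p,Q}^{p-1}\lesssim m^{1/p}\|g\|_p^{p-1}.
\]
For $\mu\in\Gamma=\Gamma(\mathscr Q)$, the node $T_\mu$ is a union of members of $\mathscr Q$. Therefore, by \eqref{eq:decay},
\[
\sum_{\mu\in\Gamma}|\langle h,\psi_\mu\rangle|\leq\sum_{Q\in\mathscr Q}\|h\|_{p',Q}\sum_{\mu:\,T_\mu\supset Q}\|\psi_\mu\|_{p,Q}\lesssim m^{1/p}\|g\|_p^{p-1}.
\]
By \eqref{eq:partial}, we have $P_{\mathscr Q}f-g=P_{\mathscr Q}(f-g)=\sum_{\mu\in\Gamma\setminus\Lambda}\psi_\mu^*(f)\psi_\mu$. The coefficients in this sum are at most $\gamma_m(f)$ in modulus. Pairing with $h$, we obtain
\[
\|g\|_p^p=\langle h,g\rangle\lesssim\big(\|f\|_p+m^{1/p}\gamma_m(f)\big)\|g\|_p^{p-1}.
\]
The assertion follows from \eqref{eq:weak}.
\end{proof}

The last step is a general fact about bases \cite{DKKT}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
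Let $\Lambda$ be the index set of $G_mf$. We may assume that $\gamma:=\gamma_m(f)>0$. Let $y$ be a linear combination of the $\psi_\mu$ with $\mu\in\Lambda_0$, where $\card\Lambda_0\leq m/2$, and put $z=f-y$. At least $m/2$ coefficients of $z$ have modulus at least $\gamma$. So $\gamma\lesssim m^{-1/p}\|z\|_p$ by \eqref{eq:weak}.

Let $z_0$ be obtained from $z$ by removing all terms whose coefficients exceed $\gamma$ in modulus. By Proposition~\ref{prop:quasi}, $\|z_0\|_p\lesssim\|z\|_p$. All coefficients of $z_0$ and of $f-G_mf$ are at most $\gamma$ in modulus, and they agree outside $\Lambda\cup\Lambda_0$. Hence \eqref{eq:upper} gives
\[
\|f-G_mf\|_p\lesssim\|z_0\|_p+\gamma m^{1/p}\lesssim\|f-y\|_p .\qedhere
\]
\end{proof}

\section{Approximation spaces and variation spaces}\label{sec:spaces}
We use the standard passage from Jackson and Bernstein inequalities to approximation spaces, see \cite[Chapter~7]{DL}.

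\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Group the terms of the expansion of $f$ into dyadic blocks according to their rank. By Theorem~\ref{thm:main}(1) and \eqref{eq:upper},
\[
\sigma_{2^{j+2}}(f,\cc)\leq\sigma_{2^j}(f,\Psi)\leq\|f-G_{2^j}f\|_p\lesssim\sum_{i\geq j}2^{i/p}\gamma_{2^i}(f),
\]
and likewise $\|f\|_p\lesssim\sum_{i\geq0}2^{i/p}\gamma_{2^i}(f)$. By the discrete Hardy inequality, the quasi-norm of $\app_q^\alpha(\cc)$ is dominated by that of $\app_q^\alpha(\Psi)$. This one is dominated by the expression involving $G_{2^j}f$, which in turn is dominated by the expression involving $\gamma_{2^j}(f)$.

To close the circle, choose $\tau\leq1$ with $\beta=1/\tau-1/p>\alpha$. By Fatou's lemma, the Bernstein inequality holds on the closure of $\Sigma_n(\cc)$. Put $s_i=\sigma_{2^i}(f,\cc)$ for $i\geq0$, and choose $g_i$ in the closure of $\Sigma_{2^i}(\cc)$ with $\|f-g_i\|_p\leq2s_i$. Let $g_{-1}=0$ and $s_{-1}=\|f\|_p$. Apply the Bernstein inequality to the differences $g_i-g_{i-1}$ and \eqref{eq:weak} to $f-g_j$. This gives
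\[
\gamma_{2^{j+1}}(f)\leq\gamma_{2^j}(f-g_j)+\gamma_{2^j}(g_j)
\lesssim2^{-j/p}s_j+2^{-j/\tau}\Big(\sum_{i=0}^j(2^{i\beta}s_{i-1})^\tau\Big)^{1/\tau}.
\]
Multiply by $2^{j(\alpha+1/p)}$ and take $\ell^q$-norms. Since $\beta>\alpha$, Hardy's inequality bounds the result by a multiple of $\|f\|_{\app_q^\alpha(\cc)}$. Finally, $\gamma_1(f)\lesssim\|f\|_p$.
\end{proof}

For the rest of this section, assume (F) and \eqref{eq:stable}. Let $0<\tau<p$ and $\beta=1/\tau-1/p$. Following \cite{HKY,GKP3}, put $E(g,R)=\inf_{u\in S}\|g-u\|_{p,R}$ and
\[
|g|_V=\sup\Big(\sum_RE(g,R)^\tau\Big)^{1/\tau},\qquad\|g\|_V=\|g\|_p+|g|_V,
\]
where the supremum is taken over all finite families of disjoint rings of $\mathscr A$. Let $V$ be the space of all $g\in U$ with $\|g\|_V<\infty$, and let
\[
K(f,t)=\inf_{g\in V}\big(\|f-g\|_p+t\|g\|_V\big).
\]
We need two facts from \cite[Section~3]{GKP3}. The first is the Jackson inequality $\sigma_n(g,\cc)\leq cn^{-\beta}|g|_V$, with $c$ independent of $g$ and $n$. The second is that for $w\in\cc$, any family of disjoint rings contains at most one ring with $E(w,R)\neq0$.

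\begin{cor}\label{cor:K}
For all $f\in U$ and $m\geq1$, the quantities
\[
K(f,m^{-\beta})\qquad\text{and}\qquad\|f-G_mf\|_p+m^{-\beta}\|G_mf\|_V
\]
are equivalent, with constants independent of $f$ and $m$.
\end{cor}
\begin{proof}
Only the upper estimate for the second quantity needs proof. Here we allow the constants to depend on $c$. Let $g\in V$. The Jackson inequality and Theorem~\ref{thm:spaces} with $\alpha=\beta$, $q=\infty$ give $\sigma_{\lfloor m/2\rfloor}(g,\Psi)\lesssim m^{-\beta}\|g\|_V$. So by Theorem~\ref{thm:main}(4),
\[
\|f-G_mf\|_p\lesssim\|f-g\|_p+m^{-\beta}\|g\|_V .
\]
If $z\in\Sigma_n(\cc)$, then in a family of disjoint rings at most $n$ have $E(z,R)\neq0$. For these we use $E(z,R)\leq E(g,R)+\|g-z\|_{p,R}$ and H\"older's inequality. We obtain
\[
\|z\|_V\lesssim\|g\|_V+n^\beta\|g-z\|_p .
\]
By lower semicontinuity of $\|\cdot\|_V$, this extends to the closure of $\Sigma_n(\cc)$. Take $z=G_mf$ and $n=4m$, combine the two estimates, and take the infimum over $g$.
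\end{proof}

\section{Unconditional bases do not suffice}\label{sec:counter}
In this section $p\neq2$, and we prove Theorem~\ref{thm:counter}. The dictionary will tie together functions that live on two different measures. An unconditional basis would have to choose one of the two measures at every place, and we show that no consistent choice exists.

\subsection{The example}
For $N\geq1$, let $\Omega_N$ be the set of sequences
\[
(y_1,s_1,\ldots,y_N,s_N,i),\qquad y_n\in\{0,1\},\quad s_n\in\{1,\ldots,2N\},\quad i\in\{0,1\},
\]
ordered lexicographically. Let $\Omega_N^i$ be the part with last coordinate $i$. Let $\nu_i$ be the probability measure on $\Omega_N^i$ under which the coordinates are independent, each $s_n$ is uniformly distributed, and $y_n=i$ with probability $2/3$. The space $\Omega$ is the disjoint union of all $\Omega_N$ and of three further points $z_0,z_1,z_2$. We put $\mathbb P=2^{-N-2}(\nu_0+\nu_1)$ on $\Omega_N$ and $\mathbb P(\{z_i\})=1/6$.

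A \emph{cell of level $n$} in $\Omega_N$, $1\leq n\leq N$, is obtained by fixing $y_1,s_1,\ldots,s_{n-1},y_n$. It is an interval for the order. For such a cell $D$, define
\[
e_D^i=(-1)^{s_n}|D\cap\Omega_N^i|^{-1/p}\charfun_{D\cap\Omega_N^i},\qquad
h_D^i=|e_D^i|^{p-1}\sgn e_D^i,\qquad x_D=e_D^0+e_D^1 .
\]
On $\Omega_N$, let $g=\sum_{n=1}^N\delta_N^n\sum_Dx_D$, where the inner sum is over the cells of level $n$. We choose $\delta_N>0$ so small that $|g|\leq1$ and that, on each cell $D$ of level $n$, the terms of higher level have a sum of modulus at most $\delta_N^n|x_D|/(2N)$. Put $g(z_i)=0$. Let $S$ be spanned by the characteristic functions of the sets $\{z_i\}\cup\bigcup_N\Omega_N^i$, $i=0,1$, and by $g+\charfun_{\{z_2\}}$.

The filtration splits off the points of $\Omega_1,\Omega_2,\ldots$ one at a time, in their order. Each atom is either a single point or contains $z_0,z_1,z_2$. For $u\in S$ we have $\|u\|_\infty\leq2\max_i|u(z_i)|$. Hence \eqref{eq:stable} holds with $c_1=1/2$ and $c_2=1/6$. The space $U$ contains every function supported in some $\Omega_N$.

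On a cell $D$, the terms of $g$ of lower level are constant on each $D\cap\Omega_N^i$. Therefore
\begin{equation}\label{eq:SD}
S(D)=\lin\{\charfun_{D\cap\Omega_N^0},\ \charfun_{D\cap\Omega_N^1},\ x_D+\rho_D\},\qquad|\rho_D|\leq|x_D|/(2N).
\end{equation}
Since $D$ is a difference of two atoms, $x_D+\rho_D\in\Sigma_2(\cc)$.

The first lemma says that the dictionary hardly distinguishes $h_D^0$ from $h_D^1$.

\begin{lem}\label{lem:blind}
For every cell $D\subset\Omega_N$ and every $z\in\Sigma_m(\cc)$,
\[
|\langle h_D^0-h_D^1,z\rangle|\lesssim mN^{-1/p'}\|z\|_p .
\]
\end{lem}
\begin{proof}
The cell $D$ splits into at most $2m+1$ intervals, on each of which $z$ agrees with an element of $S$. So it is enough to treat $z=u\charfun_I$, with $u\in S$ and an interval $I\subset D$. Put $\ell=h_D^0-h_D^1$, so that $\|\ell\|_{p'}\leq2$. Let $n$ be the level of $D$, and divide $D$ into $N$ intervals according to the value of $\lceil s_n/2\rceil$. Let $J$ be the union of those contained in $I$. The set $I\setminus J$ is covered by two of these intervals, so $\|\ell\|_{p',I\setminus J}\leq2(2/N)^{1/p'}$.

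By \eqref{eq:SD}, on $J$ we have $u=v+b(x_D+\rho_D)$, where $b\in\mathbb R$ and $v$ is constant on each $J\cap\Omega_N^i$. The functional $\ell$ annihilates $v\charfun_J$ and $x_D\charfun_J$. Interchanging the values $2r-1$ and $2r$ of $s_n$, for all $r$, preserves $\mathbb P$, $J$ and $v$, and changes the sign of $x_D$. Hence
\[
\|bx_D\|_{p,J}\leq\|v+bx_D\|_{p,J}\leq\|u\|_{p,J}+\tfrac12\|bx_D\|_{p,J}.
\]
It follows that $|\langle\ell,u\charfun_J\rangle|\leq2\|b\rho_D\|_{p,J}\leq2\|u\|_{p,J}/N$.
\end{proof}

For a family $\mathscr D$ of cells of $\Omega_N$ and $i,j\in\{0,1\}$, put
\[
w_i(\mathscr D)=\sum_{D\in\mathscr D}\nu_i(D),\qquad
\Xi_{i,j}^r(\mathscr D)=\Big\|\Big(\sum_{D\in\mathscr D}\Big(\frac{\nu_i(D)}{\nu_j(D)}\Big)^{2/r}\charfun_D\Big)^{1/2}\Big\|_{L^r(\nu_j)}.
\]

\begin{lem}\label{lem:square}
Let $2<r<\infty$, and let all cells of $\mathscr D$ lie in the cell $D_0$. Then
\[
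\Xi_{i,i}^{r'}(\mathscr D)\leq\nu_i(D_0)^{1/2-1/r}w_i(\mathscr D)^{1/2},\qquad
\Xi_{i,1-i}^r(\mathscr D)\leq C_r\,w_i(\mathscr D)^{1/r}.
\]
\end{lem}
\begin{proof}
The first estimate is H\"older's inequality. For the second, we may assume by symmetry that $i=0$. Let $\mathbb E$ denote the integral with respect to $\nu_1$, and let $s=r/2>1$. Let $D_n$ be the cell of level $n$ containing the variable point, and put $Z_n=\nu_0(D_n)/\nu_1(D_n)$. This is a product of $n$ independent factors, which take the values $2$ and $1/2$ and have mean one. By the strict Jensen inequality, there is $\eta=\eta(r)<1$ with $\mathbb E(Z_m/Z_n)^{1-1/s}=\eta^{m-n}$ for $m\geq n$. The (quasi-)triangle inequality in $L^{s-1}$ shows that
\[
Y_n=\Big(\sum_{m\geq n}(Z_m/Z_n)^{1/s}\Big)^{s-1}
\]
has expectation bounded in terms of $r$. Moreover, $Y_n$ is independent of $D_n$. For non-negative numbers we have $(\sum_nb_n)^s\leq s\sum_nb_n(\sum_{m\geq n}b_m)^{s-1}$. With $b_n=Z_n^{1/s}\charfun_{\{D_n\in\mathscr D\}}$, this gives
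\[
\Xi_{0,1}^r(\mathscr D)^r\leq s\sum_n\mathbb E\big(\charfun_{\{D_n\in\mathscr D\}}Z_nY_n\big)\leq s\,w_0(\mathscr D)\max_n\mathbb EY_n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Suppose that $\Psi$ is an unconditional basis of $U$ and that $\app_q^\alpha(\Psi)=\app_q^\alpha(\cc)$. Below, constants may depend on $\Psi$, $\alpha$, $q$ and $p$, but not on $N$. The two spaces are complete and continuously embedded in $U$. So their quasi-norms are equivalent, by the closed graph theorem. Consequently,
\begin{equation}\label{eq:mutual}
\begin{aligned}
\sigma_m(z,\Psi)&\leq C(n/m)^\alpha\|z\|_p,&&z\in\Sigma_n(\cc),\\
\sigma_n(y,\cc)&\leq C(m/n)^\alpha\|y\|_p,&&y\in\Sigma_m(\Psi).
\end{aligned}
\end{equation}
Unconditionality and two applications of Khintchine's inequality show that, for finitely many $f_D\in U$, the norm $\|(\sum_D|f_D|^2)^{1/2}\|_p$ is equivalent to $\|(\sum_{D,\mu}|\psi_\mu^*(f_D)\psi_\mu|^2)^{1/2}\|_p$. Hence arbitrary coordinate projections $R_D$ with respect to $\Psi$ satisfy
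\begin{equation}\label{eq:Rbound}
\Big\|\Big(\sum_D|R_Df_D|^2\Big)^{1/2}\Big\|_p\leq C\Big\|\Big(\sum_D|f_D|^2\Big)^{1/2}\Big\|_p .
\end{equation}

\textsc{Step 1: Two classes of cells.} By \eqref{eq:SD}, the first inequality in \eqref{eq:mutual} and unconditionality, there is an integer $m$ with the following property. For all large $N$ and each cell $D\subset\Omega_N$, some coordinate projection $R_D$ of rank at most $m$ satisfies $\|x_D-R_Dx_D\|_p\leq1/4$. In particular,
\[
\langle h_D^0,R_De_D^0\rangle+\langle h_D^0,R_De_D^1\rangle\geq3/4 .
\]
By the second inequality in \eqref{eq:mutual}, there is an integer $n$, independent of $N$ and $D$, such that $\sigma_n(R_De_D^0,\cc)<1/16$. So for large $N$, Lemma~\ref{lem:blind} gives
\[
|\langle h_D^0-h_D^1,R_De_D^0\rangle|\leq1/4 .
\]
Combining the last two displays, we can split the cells of $\Omega_N$ into two classes $\mathscr D_0,\mathscr D_1$ such that
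\[
\langle h_D^j,R_De_D^{1-j}\rangle\geq1/4,\qquad D\in\mathscr D_j .
\]

\textsc{Step 2: Packing conditions.} Fix $j$ and a cell $D_0$, and let $\mathscr D$ consist of the cells of $\mathscr D_j$ that lie in $D_0$. Put $i=j$ if $p>2$ and $i=1-j$ if $p<2$. By the Cauchy--Schwarz and H\"older inequalities and \eqref{eq:Rbound},
\[
\tfrac14w_i(\mathscr D)\leq\sum_{D\in\mathscr D}\big\langle\nu_i(D)^{1/p'}h_D^j,\,R_D\big(\nu_i(D)^{1/p}e_D^{1-j}\big)\big\rangle
\leq C\,\Xi_{i,j}^{p'}(\mathscr D)\,\Xi_{i,1-j}^p(\mathscr D).
\]
With $r=\max(p,p')>2$, the two factors on the right are exactly those estimated in Lemma~\ref{lem:square}. Therefore
\[
w_i(\mathscr D)\leq C\nu_i(D_0)^{1/2-1/r}w_i(\mathscr D)^{1/2+1/r},
\]
and so $w_i(\mathscr D)\leq C\nu_i(D_0)$. Interchanging the names of the two classes if $p<2$, we obtain a constant $L$, independent of $N$, such that
\begin{equation}\label{eq:packing}
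\sum_{D\in\mathscr D_i,\ D\subset D_0}\nu_i(D)\leq L\nu_i(D_0)\qquad\text{for $i=0,1$ and all cells $D_0$}.
\end{equation}

\textsc{Step 3: The contradiction.} Fix an integer $t\geq L+1$. Let $D_0$ be a cell of level $n\leq N-t$, and consider the cells $D\subset D_0$ of levels $n+1,\ldots,n+t$. Their $\nu_1$-measures add up to $t\nu_1(D_0)$. By \eqref{eq:packing} with $i=1$, those in $\mathscr D_0$ contribute at least $\nu_1(D_0)$. Each of these cells satisfies
\[
\frac{\nu_0(D)}{\nu_0(D_0)}\geq2^{-t}\frac{\nu_1(D)}{\nu_1(D_0)}.
\]
So the $\nu_0$-measures of those in $\mathscr D_0$ add up to at least $2^{-t}\nu_0(D_0)$. Summing over all $D_0$ of levels $1,1+t,1+2t,\ldots$, we get
\[
w_0(\mathscr D_0)\geq2^{-t}\lfloor(N-1)/t\rfloor .
\]
On the other hand, \eqref{eq:packing} applied to the two cells of level one gives $w_0(\mathscr D_0)\leq L$. For large $N$ this is impossible. \qed

\begin{rem}
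In this example $U$ does have a greedy basis, namely the normalized system $\Phi$, by \cite{GKP1}. It also has an almost greedy basis with the approximation spaces of $\cc$, by Theorems~\ref{thm:main} and \ref{thm:spaces}. No basis is greedy and has these approximation spaces at the same time. For $p\neq2$, we do not know whether the basis in Theorem~\ref{thm:main} can always be chosen unconditional when $k=2$, or when $S$ consists of polynomials and the atoms are rectangles with Lebesgue measure.
\end{rem}

\end{document}
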